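\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cX}{\mathcal X}
\newcommand{\cR}{\mathcal R}
\newcommand{\cH}{\mathcal H}
\newcommand{\gen}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Area}{Area}
\numberwithin{equation}{section}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\title[The Dehn function of the Bridson--Dison group]{Dehn functions of subgroups of products of free groups:\\ a short proof for the Bridson--Dison group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Dehn function, direct product of free groups, signed area}

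\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Ascari, Bertolotti, Italiano, Llosa Isenrich and Migliorini that the Dehn function of the Bridson--Dison group is quartic. The lower bound is obtained by computing the signed area of a triangle. The argument for the upper bound also recovers their quadratic isoperimetric inequality for coabelian subgroups of corank at most $n-2$ in a product of $n$ free groups.
\end{abstract}

\maketitle

\section{Introduction}

The Dehn function $\delta_G(N)$ of a finitely presented group $G$ counts the relations needed to trivialise a null-homotopic word of length at most $N$. Among subgroups of direct products of free groups (SPFs), the first Dehn function above $N^2$ to be determined was found by Ascari, Bertolotti, Italiano, Llosa Isenrich and Migliorini. The purpose of this note is to give a simpler proof of their result.

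\begin{maintheorem}[\cite{PartII}]\label{main:quartic}
Let $K$ be the kernel of a homomorphism $F_2\times F_2\times F_2\to\ZZ^2$ that maps each factor onto $\ZZ^2$. Then $\delta_K(N)\asymp N^4$.
\end{maintheorem}

We prove both bounds from the definitions, without assuming a presentation of $K$ or any earlier isoperimetric estimate. One step of the proof works for any number of factors, and so it also yields the other main result of \cite{PartII}.

\begin{maintheorem}[\cite{PartII}]\label{main:quadratic}
Suppose that $n\ge r+2\ge4$. If a subgroup $K$ of a direct product of $n$ nontrivial free groups has type $\mathcal F_{n-1}$ and is virtually coabelian of corank $r$, then $\delta_K(N)\asymp N^2$.
\end{maintheorem}

Here \emph{virtually coabelian of corank $r$} means that, after passing to finite index subgroups of $K$ and of the factors, $K$ is the kernel of an epimorphism from the product to $\ZZ^r$. In the rest of the introduction we describe the earlier work, what we take from it, and what changes.

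\subsection{The geometry of SPFs}
The groups of Stallings \cite{Sta} and Bieri \cite{Bie} are SPFs, and their unusual finiteness properties led to a structure theory for the whole class; see \cite{BHMS}. Dehn functions of SPFs were first studied systematically by Dison \cite{Dis08}. For those of type $\mathcal F_{n-1}$ in a product of $n$ free groups, the uniform upper bound $N^9$ is proved in \cite{PartI}.

\subsection{The quadratic case}
Dison, Elder, Riley and Young \cite{DERY} showed that Stallings' group has quadratic Dehn function. Carter and Forester \cite{CF} treated all finitely presented Stallings--Bieri groups, and Kropholler and Llosa Isenrich \cite{KL} treated many kernels of higher corank.

As in \cite{GS,CF,KL,PartII}, we fill a word by repeatedly halving it, which reduces the problem to multiplying two normal forms. We also borrow from \cite[Section 3]{PartII} the idea of spelling an element of one factor in a ``diagonal'' alphabet, and of changing that alphabet by means of a spare factor. In \cite{PartII} this is done for the last factor only. We do it for every factor. The resulting words then commute letter by letter, and the longer manipulations of \cite{PartII} are no longer needed. The constant that we obtain does not depend on the ranks of the factors, which is important for Theorem~\ref{main:quartic}.

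\subsection{The quartic case}
The group $K$ in Theorem~\ref{main:quartic} is called the Bridson--Dison group. Before \cite{PartII}, its Dehn function was known to lie between $N^3$ and $N^6$ \cite{Dis08,Dis09}, the lower bound being due independently to Bridson. Our proof is organised around a family of null-homotopic words
\[
H(\ell,m)=t_1^m s_3^\ell\, t_2^m s_1^\ell\, t_3^m s_2^\ell
\]
in six generators of $K$. Those with $|\ell|,|m|\le1$ turn out to present $K$.

For the upper bound we keep the count of \cite{PartII}: a filling in a Stallings group has $O(N^2)$ cells, and each cell costs $O(N^2)$ in $K$. In \cite{PartII} the Stallings group contains $K$, and fillings are pushed down. This requires a presentation of each group, the theorem of Carter and Forester, a radius estimate of Papasoglu, the push-down theorem and two area estimates from \cite{PartI}, and a computation for each relation. We use Stallings groups of growing rank \emph{contained in} $K$. Nothing has to be pushed, and every relation becomes a word $H(\ell,\pm1)$. We fill this word using the faces of an octahedron.

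The lower bound in \cite{PartII} associates a three-strand braid with a word and a pair of base points, and counts the base points for which the braid is nontrivial. We replace this with a map from $K$ to an abelian group carrying an alternating form. Every loop labelled $H(\ell,m)$ maps to a triangle of signed area $\ell^2m^2$, so $H(N,N)$ needs at least $N^4$ relations. Estimating area through Stokes' formula is a classical method; see \cite{BMS} and \cite[Section 3]{GLP}. What we add is the choice of the map and of the form.

\subsection*{Structure}
\begin{itemize}
\item Section~\ref{sec:prelim} sets out our conventions.
\item Section~\ref{sec:quadratic} proves a quadratic inequality that is uniform in the ranks, and deduces Theorem~\ref{main:quadratic}.
\item Section~\ref{sec:quartic} proves the two bounds in Theorem~\ref{main:quartic}.
\end{itemize}

\subsection*{Guide for the reader}
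Theorem~\ref{main:quartic} uses Section~\ref{sec:quadratic} only through the case $n=3$, $r=1$ of Theorem~\ref{thm:uniform}. In that case there is one colour, there are no square relations, and Lemma~\ref{lem:moves}(5) is immediate. Section~\ref{sec:reduction} is needed only for Theorem~\ref{main:quadratic}.

\section{Preliminaries and notation}\label{sec:prelim}

\subsection{Free groups}
A \emph{word} in $S$ is an element $w$ of the free group $F(S)$, and $|w|$ is its reduced length. We put $[g,h]=ghg^{-1}h^{-1}$.

If $F_m\to\ZZ^r$ is onto and $r\geq1$, then some basis of $F_m$ is mapped onto the standard basis $\{e_1,\dots,e_r\}$. Indeed, elementary column operations take the matrix of the map to $(e_1,\dots,e_r,e_1,\dots,e_1)$, and each is induced by a Nielsen move.

\subsection{Area and Dehn functions}
For $\cR\subseteq F(S)$, let $\Area_\cR(w)$ be the least number of conjugates of elements of $\cR^{\pm1}$ with product $w$, or $\infty$ if there is no such product. The \emph{cost} of rewriting $w$ as $w'$ is $\Area_\cR(w^{-1}w')$.

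Let $S$ generate $G$. A word is \emph{null-homotopic} if it represents $1\in G$. A set $\cR$ of null-homotopic words gives a presentation of $G$ exactly when all null-homotopic words have finite area. For a finite presentation, $\delta_G(N)$ is the largest area of a null-homotopic word of length at most $N$. We write $f\preccurlyeq g$ if $f(N)\le Cg(CN+C)+CN+C$ for some $C$, and $f\asymp g$ if also $g\preccurlyeq f$. Up to $\asymp$, the function $\delta_G$ is unaffected by changing the finite presentation or passing to a finite index subgroup.

We use two elementary observations. First, for any homomorphism $\eta\colon F(S)\to F(S')$, applying $\eta$ to a product of conjugates gives
\begin{equation}\label{eq:substitute}
\Area_{\cR'}(\eta(w))\le \Area_\cR(w)\cdot\max_{R\in\cR}\Area_{\cR'}(\eta(R)).
\end{equation}
The second observation is the following.

\begin{lemma}\label{lem:plane}
If $xyz$ and $x^{-1}y^{-1}z^{-1}$ are relations, then any two of $x,y,z$ commute at cost at most $2$, and a word of length $L$ in $x,y,z$ can be rewritten in the form $x^iy^j$ at cost $O(L^2)$.
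\end{lemma}

\begin{proof}
The first relation turns $xy$ into $z^{-1}$, and the second turns $z^{-1}$ into $yx$. The other pairs follow by cyclic symmetry. For the last claim, eliminate $z$ and sort the letters.
\end{proof}

\section{Quadratic Dehn function}\label{sec:quadratic}

Let $r\ge1$ and $n\ge r+2$. For $1\le\alpha\le n$, let $F^{(\alpha)}$ be free on a finite set $S_\alpha$ of \emph{letters}. Let
\[
\psi=(\psi_1,\dots,\psi_r)\colon F^{(1)}\times\dots\times F^{(n)}\to\ZZ^r
\]
be a homomorphism mapping each $S_\alpha$ onto $\{e_1,\dots,e_r\}$. A letter has \emph{colour} $i$ if it maps to $e_i$. Put $K=\ker\psi$ and $K_\alpha=K\cap F^{(\alpha)}$.

\subsection{Presentation}
Let $\cX$ have one generator $\gen pq=\gen qp^{-1}$ for each pair of letters $p,q$ of the same colour in different factors. It represents $pq^{-1}\in K$. Let $\cR$ consist of the following null-homotopic words:
\begin{itemize}
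\item the \emph{triangles} $\gen p{p'}^\varepsilon\gen{p'}{p''}^\varepsilon\gen{p''}p^\varepsilon$, where $\varepsilon=\pm1$ and $p,p',p''$ are letters of one colour in three different factors;
\item the \emph{squares} $[\gen pq,\gen{p'}{q'}]$, where $p,q,p',q'$ lie in four different factors.
\end{itemize}
The triangles are the relations used by Dicks and Leary \cite{DL}. By Lemma~\ref{lem:plane}, two generators in a common triangle commute at cost at most $2$.

\begin{theorem}\label{thm:uniform}
The set $\cX$ generates $K$, and $\Area_\cR(w)\le C|w|^2$ for every null-homotopic $w\in F(\cX)$. The constant $C$ depends only on $n$.
\end{theorem}

\subsection{Normal form}
Choose a letter $o_i^\alpha\in S_\alpha$ of each colour $i$, and put $z_i^{\alpha\beta}=\gen{o_i^\alpha}{o_i^\beta}$. An injection $\sigma\colon\{1,\dots,r\}\to\{1,\dots,n\}\setminus\{\alpha\}$ determines a homomorphism $F^{(\alpha)}\to F(\cX)$, written $u\mapsto u^\sigma$, by
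\[
p^\sigma=\gen p{o_i^{\sigma(i)}}\qquad\text{for $p\in S_\alpha$ of colour $i$.}
\]
If $u\in K_\alpha$, then each colour has exponent sum zero in $u$, so $u^\sigma$ represents $u$. In this case we call $u^\sigma$ a \emph{lift} from the factor $\alpha$. A \emph{power} is a word $(z_i^{\alpha\beta})^k$ with $k\in\ZZ$; it has colour $i$ and \emph{involves} the factors $\alpha$ and $\beta$. A \emph{piece} is a lift or a power.

\begin{definition}
Fix an injection $\sigma_\alpha$ as above for each $\alpha$. A \emph{normal form} is a product
\[
u_1^{\sigma_1}\cdots u_n^{\sigma_n}\prod_{i=1}^r\prod_{\alpha=1}^{n-1}(z_i^{\alpha n})^{k_{i\alpha}},\qquad u_\alpha\in K_\alpha,\quad k_{i\alpha}\in\ZZ.
\]
\end{definition}

\begin{lemma}\label{lem:normal}
Each $g=(g_1,\dots,g_n)\in K$ is represented by exactly one normal form. Its pieces have total length at most $3\sum_\alpha|g_\alpha|$.
\end{lemma}

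\begin{proof}
Put $k_{in}=-\sum_{\alpha<n}k_{i\alpha}$. The element represented by a normal form has coordinates $u_\alpha\prod_i(o_i^\alpha)^{k_{i\alpha}}$. To obtain $g$, we must therefore take $k_{i\alpha}=\psi_i(g_\alpha)$ and solve for $u_\alpha$. This choice is consistent because $\psi(g)=0$. It satisfies $u_\alpha\in K_\alpha$, $\sum_i|k_{i\alpha}|\le|g_\alpha|$ and $|u_\alpha|\le2|g_\alpha|$.
\end{proof}

\subsection{Quadratic upper bound}
In the next lemma, $L$ is the total length of the pieces on the left. The symbol $\approx$ means that the rewriting costs $O(L^2)$ and produces pieces of total length $O(L)$, with constants depending only on $n$.

\begin{lemma}\label{lem:moves}
The following moves are available.
\begin{enumerate}
\item $(z_i^{\alpha\beta})^k\approx(z_i^{\alpha\gamma})^k(z_i^{\gamma\beta})^k$ for distinct $\alpha,\beta,\gamma$.
\item $u^\sigma\approx u^\tau$ for any two lifts of $u\in K_\alpha$.
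\item $UV\approx VU$ for lifts $U,V$ from different factors.
\item For a power $Y$ and a lift $U$, there is a lift $U'$ with $YU\approx U'Y$.
\item For powers $Y,Z$, there are lifts $U,U'$, possibly trivial, with $YZ\approx UU'ZY$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) This follows from Lemma~\ref{lem:plane}.

(2) Suppose first that $\sigma$ and $\tau$ differ only at $i$, and put $z=z_i^{\tau(i)\sigma(i)}$. For every occurrence in $u$ of a letter $p$ of colour $i$, use a triangle to replace $p^\sigma$ by $p^\tau z$. The generator $z$ commutes with each generator occurring in $u^\tau$: by triangles if the colour is $i$, and by a square otherwise. Collect the occurrences of $z$ at cost $O(L^2)$. They cancel because $\psi_i(u)=0$.

In general, $\sigma$ can be turned into $\tau$ by at most $2r$ such changes. Indeed, since $n-1>r$, some value is always unused. For $i=1,\dots,r$ in turn, if another colour has the value $\tau(i)$, give that colour an unused value; then give $i$ the value $\tau(i)$.

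(3) Let $U,V$ lift $u\in K_\alpha$ and $v\in K_\beta$. Since $n-2\ge r$, some injection $\sigma$ avoids both $\alpha$ and $\beta$. By (2) we may assume that $U=u^\sigma$ and $V=v^\sigma$. For $p\in S_\alpha$ and $q\in S_\beta$, the generators $p^\sigma$ and $q^\sigma$ commute: by triangles if $p,q$ have the same colour, and by a square otherwise.

(4) Let $U=u^\sigma$ with $u\in K_\alpha$. If $Y$ involves $\alpha$, write $Y=(z_i^{\alpha\beta})^k$ and use (2) to arrange that $\sigma(i)=\beta$. Then $YUY^{-1}$ is a lift of $(o_i^\alpha)^ku(o_i^\alpha)^{-k}$. Otherwise, use (1) to split $Y$ into two powers involving $\alpha$, apply the previous case twice, and merge the two powers again.

(5) If $Y,Z$ have the same colour or involve no common factor, their generators commute at cost at most $2$. Otherwise they have colours $i\ne j$, and we can write $Y=(z_i^{\alpha\beta})^k$ and $Z=(z_j^{\alpha\gamma})^l$. If $\beta\ne\gamma$, then $[Y,Z]$ is a lift of $[(o_i^\alpha)^k,(o_j^\alpha)^l]$, and we are done. If $\beta=\gamma$, split $Z\approx Z_1Z_2$ through a third factor. Both $[Y,Z_1]$ and $[Y,Z_2]$ are lifts by the previous case, so (4) and (1) give
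\[
YZ\approx YZ_1Z_2=[Y,Z_1]\,Z_1\,[Y,Z_2]\,Z_2Y\approx[Y,Z_1]\,U'ZY.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:sort}
A product of at most $M$ pieces of total length $L$ can be rewritten as a normal form at cost at most $C(n,M)L^2$.
\end{proposition}

\begin{proof}
Use (1) to make all powers involve the factor $n$, and use (4) to move all lifts to the left of all powers. Sort the powers by (5), moving each newly created lift to the left by (4). These moves leave the powers themselves unchanged. Finally, sort the lifts by (3), pass to the injections $\sigma_\alpha$ by (2), and multiply the lifts from each factor together. The number of moves is bounded in terms of $n$ and $M$, and each multiplies the total length by a bounded factor.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
By Lemma~\ref{lem:normal}, $\cX$ generates $K$. Let $D_d$ be the largest cost of rewriting a word of length at most $2^d$ as its normal form.

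Consider a generator $\gen pq$ of colour $i$, with $p\in S_\alpha$, and a factor $\gamma$ containing neither $p$ nor $q$. One triangle turns $\gen pq$ into $\gen p{o_i^\gamma}\gen q{o_i^\gamma}^{-1}$. This is a product of four pieces of length at most $2$, because
\[
\gen p{o_i^\gamma}=\bigl(p\,(o_i^\alpha)^{-1}\bigr)^\sigma z_i^{\alpha\gamma}\qquad\text{when }\sigma(i)=\gamma,
\]
and likewise for $q$. So Proposition~\ref{prop:sort} bounds $D_0$ in terms of $n$.

Given a word of length at most $2^{d+1}$, rewrite each half as a normal form. By Lemma~\ref{lem:normal}, this gives at most $2n^2$ pieces of total length at most $12\cdot2^d$. Proposition~\ref{prop:sort} therefore provides $C=C(n)$ such that
\[
D_0\le C,\qquad D_{d+1}\le2D_d+C4^d.
\]
By induction $D_d\le C4^d$. The theorem follows, as the normal form of $1$ is the empty word.
\end{proof}

\subsection{Virtually coabelian subgroups}\label{sec:reduction}
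It remains to pass from Theorem~\ref{thm:uniform} to Theorem~\ref{main:quadratic}. This reduction is known \cite{Dis08,PartI}. We include a proof based on the Euler characteristic argument of Milnor \cite{Mil}.

\begin{proof}[Proof of Theorem~\ref{main:quadratic}]
We may assume that $K$ is the kernel of an epimorphism $\psi\colon\prod_\alpha F^{(\alpha)}\to\ZZ^r$. The free groups $F^{(\alpha)}$ are finitely generated, since $K$ is. For a nonzero $\chi\colon\ZZ^r\to\ZZ$, let $G_\chi$ be the product of those factors on which $\chi\psi$ is nonzero.

We claim that $G_\chi$ includes all $n$ factors or includes a cyclic factor. Suppose not. The group $\ker\chi\psi$ has type $\mathcal F_{n-1}$, because its quotient by $K$ is $\ZZ^{r-1}$. Its direct factor $J=G_\chi\cap\ker\chi\psi$ has a classifying space of dimension at most $n-1$, so the total rational homology of $J$ is finite-dimensional. As $G_\chi/J\cong\ZZ$, the Wang exact sequence shows that $G_\chi$ has Euler characteristic zero. This is false for a product of non-abelian free groups, which proves the claim.

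Suppose that no factor is cyclic. By the claim, each $\psi(F^{(\alpha)})$ has finite index in $\ZZ^r$. Replace $\ZZ^r$ by the intersection of these images, and each factor by the preimage of the intersection in that factor. Now every factor surjects, and after a change of bases Theorem~\ref{thm:uniform} gives $\delta_K\preccurlyeq N^2$.

Suppose instead that the product $T$ of the cyclic factors is nontrivial. By the claim, $\psi(T)$ has finite index in $\ZZ^r$. Pass to finite index subgroups of the other factors so that their images lie in $\psi(T)$. A section of $T\to\psi(T)$ then identifies $K$ with the product of $K\cap T$ and the non-abelian factors. This is a direct product of $n-r\ge2$ nontrivial free groups, so again $\delta_K\preccurlyeq N^2$.

In both cases $K$ contains $\ZZ^2$, so it is not hyperbolic. A finitely presented group that is not hyperbolic has at least quadratic Dehn function \cite{Bow}.
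\end{proof}

\section{The Dehn function of the Bridson--Dison group}\label{sec:quartic}

Let $K$ now be the group in Theorem~\ref{main:quartic}. After a change of bases, $K$ is the kernel of the map $F(s,t)^3\to\ZZ^2$ that sends $s\mapsto e_1$ and $t\mapsto e_2$ in each factor. It contains
\begin{align*}
s_1&=(s,s^{-1},1),& s_2&=(1,s,s^{-1}),& s_3&=(s^{-1},1,s),\\
t_1&=(t,t^{-1},1),& t_2&=(1,t,t^{-1}),& t_3&=(t^{-1},1,t).
\end{align*}
For $\ell,m\in\ZZ$, the word
\[
H(\ell,m)=t_1^m s_3^\ell\, t_2^m s_1^\ell\, t_3^m s_2^\ell
\]
is trivial in each coordinate. Areas of words in the six elements above will be taken with respect to
\[
\cH=\{H(\ell,m): |\ell|,|m|\le1\}.
\]

The normal closure of $t$ in $F(s,t)$ is freely generated by the conjugates $s^its^{-i}$, $i\in\ZZ$. Write $a_i,b_i,c_i$ for the copies of $s^its^{-i}$ in the three factors. They generate a normal subgroup $B$ of $F(s,t)^3$, which is a product of three free groups of infinite rank. The subgroup $K\cap B$ is the kernel of the map $B\to\ZZ$ sending every $a_i,b_i,c_i$ to $1$.

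Let $\Lambda=\{(i,j,k)\in\ZZ^3:i+j+k=0\}$. For $v=(i,j,k)\in\Lambda$, the word $\lambda_v=s_1^is_2^{-k}$ represents $(s^i,s^j,s^k)$. Each $g\in K$ can be written uniquely as
\begin{equation}\label{eq:split}
g=g_B\lambda_v,\qquad g_B\in K\cap B,\quad v\in\Lambda,
\end{equation}
where $v$ lists the exponent sums of $s$ in the three coordinates. In $K$ we have
\begin{equation}\label{eq:conj}
\lambda_vt_1\lambda_v^{-1}=a_ib_j^{-1},\qquad
\lambda_vt_2\lambda_v^{-1}=b_jc_k^{-1},\qquad
\lambda_vt_3\lambda_v^{-1}=c_ka_i^{-1}.
\end{equation}

For $N\ge1$, let $\cX_N$ and $\cR_N$ be the generators and relations of Section~\ref{sec:quadratic} for $n=3$, $r=1$ and the letters $a_i,b_i,c_i$ with $|i|\le N$. By Theorem~\ref{thm:uniform}, the sets $\cX_N$ together generate $K\cap B$. Hence \eqref{eq:split} and \eqref{eq:conj} show that $s_1,s_2,s_3,t_1,t_2,t_3$ generate $K$.

\subsection{Upper bound}
The following lemma takes the place of the quadratic estimate \cite[Lemma A.13]{PartI} used in \cite{PartII}. A related use of planar graphs labelled by words, to derive infinitely many relations from finitely many, appears in \cite[Section 1]{BK}.

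\begin{lemma}\label{lem:octahedron}
If $\varepsilon=\pm1$ and $|\ell|\le2^d$, then $\Area_\cH(H(\ell,\varepsilon))\le2\cdot4^d-1$.
\end{lemma}

\begin{proof}
For $d=0$ the word is a relation. Assume the statement for $d$, and let $2\le|\ell|\le2^{d+1}$. Put $p=\lceil\ell/2\rceil$ and $q=\lfloor\ell/2\rfloor$. Consider an octahedron whose pairs of opposite vertices are $\{a_0,a_p\}$, $\{b_0,b_q\}$ and $\{c_0,c_{-q}\}$. Label its oriented edges by the words
\[
a_i\to b_j:\ s_2^{j}t_1^\varepsilon s_3^{i+j},\qquad
b_j\to c_k:\ s_3^{k}t_2^\varepsilon s_1^{j+k},\qquad
c_k\to a_i:\ s_1^{i}t_3^\varepsilon s_2^{k+i}.
\]
In the free group, the word around the face $a_ib_jc_k$ equals $s_2^jH(i+j+k,\varepsilon)s_2^{-j}$. On the eight faces, $i+j+k$ takes the values
\[
\ell;\qquad p,\ p,\ q,\ -q;\qquad 0,\ 0,\ p-q.
\]
The last seven faces tile a disc with the same boundary as the first. Thus $H(\ell,\varepsilon)$ is a product of seven conjugates, one of each of the other face words or its inverse. Since $|p|,|q|\le2^d$ and $p-q\in\{0,1\}$, its area is at most $4(2\cdot4^d-1)+3=2\cdot4^{d+1}-1$.
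\end{proof}

\begin{proposition}\label{prop:upper}
Every null-homotopic word $w$ of length at most $N$ has $\Area_\cH(w)=O(N^4)$. In particular, $K=\langle s_1,s_2,s_3,t_1,t_2,t_3\mid\cH\rangle$.
\end{proposition}

\begin{proof}
Call a word in $s_1,s_2,s_3$ an \emph{$s$-word}. Lemma~\ref{lem:plane} applies to the relations $H(\pm1,0)$. So two $s$-words of length $O(N)$ that represent the same element can be rewritten as one another at cost $O(N^2)$.

Write $w=u_0\tau_1u_1\cdots\tau_Mu_M$, where the $u_\mu$ are $s$-words and each $\tau_\mu$ is one of $t_1^{\pm1},t_2^{\pm1},t_3^{\pm1}$. Define $v_\mu\in\Lambda$ by requiring that $u_0\cdots u_{\mu-1}$ and $\lambda_{v_\mu}$ represent the same element. Then $v_0=v_{M+1}=0$, and all entries of $v_\mu$ have absolute value at most $N$. Rewrite each $u_\mu$ as $\lambda_{v_\mu}^{-1}\lambda_{v_{\mu+1}}$. At total cost $O(N^3)$, this turns $w$ into
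\[
w'=\prod_{\mu=1}^M\lambda_{v_\mu}\tau_\mu\lambda_{v_\mu}^{-1}.
\]

Define a homomorphism $\eta\colon F(\cX_N)\to F(s_1,s_2,s_3,t_1,t_2,t_3)$ by
\begin{align*}
\eta\gen{a_i}{b_j}&=\lambda_vt_1\lambda_v^{-1},& v&=(i,j,-i-j),\\
\eta\gen{b_j}{c_k}&=\lambda_{v'}t_2\lambda_{v'}^{-1},& v'&=(-j-k,j,k),\\
\eta\gen{c_k}{a_i}&=\lambda_{v''}t_3\lambda_{v''}^{-1},& v''&=(i,-i-k,k).
\end{align*}
By \eqref{eq:conj}, $\eta$ does not change the element of $K$ that a word represents. Hence $w'=\eta(w'')$ for a null-homotopic $w''\in F(\cX_N)$ of length at most $N$. Theorem~\ref{thm:uniform} gives $\Area_{\cR_N}(w'')\le CN^2$, with $C$ independent of $N$. By \eqref{eq:substitute}, it suffices to prove that $\Area_\cH(\eta(R))=O(N^2)$ for every $R\in\cR_N$.

With three factors there are no squares. Up to inversion and cyclic permutation, we therefore have $R=\gen{a_i}{b_j}^\varepsilon\gen{b_j}{c_k}^\varepsilon\gen{c_k}{a_i}^\varepsilon$. Then $\eta(R)$ is conjugate to
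\[
t_1^\varepsilon\,(\lambda_v^{-1}\lambda_{v'})\,t_2^\varepsilon\,(\lambda_{v'}^{-1}\lambda_{v''})\,t_3^\varepsilon\,(\lambda_{v''}^{-1}\lambda_v).
\]
Put $\ell=i+j+k$, so that $|\ell|\le3N$ and
\[
v'-v=(-\ell,0,\ell),\qquad v''-v'=(\ell,-\ell,0),\qquad v-v''=(0,\ell,-\ell).
\]
The three $s$-words in parentheses can thus be rewritten as $s_3^\ell$, $s_1^\ell$ and $s_2^\ell$ at cost $O(N^2)$. The result is $H(\ell,\varepsilon)$, which has area $O(N^2)$ by Lemma~\ref{lem:octahedron}.
\end{proof}

\subsection{Lower bound}
Let $A$ be the abelianisation of $B$, that is, the free abelian group on all the $a_i,b_j,c_k$. Define an alternating bilinear form $\omega$ on $A$ by
\[
\omega(a_i,b_j)=i^2+2ij,\qquad \omega(b_j,c_k)=j^2+2jk,\qquad \omega(c_k,a_i)=k^2+2ki,
\]
and by $\omega=0$ on pairs of letters from one factor. These values are chosen so that
\begin{equation}\label{eq:square}
\omega(a_i-b_j,\,b_j-c_k)=\omega(a_i,b_j)+\omega(b_j,c_k)+\omega(c_k,a_i)=(i+j+k)^2.
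\end{equation}
For $g\in K$, let $\pi(g)\in A$ be the class of the element $g_B$ in \eqref{eq:split}.

\begin{definition}
Let $g=g_0,g_1,\dots,g_L$ be the path in the Cayley graph of $K$ that starts at $g$ and is labelled by $w$. Its \emph{signed area} is
\[
\Omega_g(w)=\sum_{\mu=1}^L\omega\bigl(\pi(g_{\mu-1}),\pi(g_\mu)\bigr).
\]
\end{definition}

Signed area is additive under concatenation of paths and changes sign when a path is reversed. In particular, free reduction does not affect it.

\begin{lemma}\label{lem:signed}
For all $g\in K$ and $\ell,m\in\ZZ$, we have $\Omega_g(H(\ell,m))=\ell^2m^2$.
\end{lemma}

\begin{proof}
Write $g=g_B\lambda_{(i,j,k)}$, and follow the decomposition \eqref{eq:split} along the path. The generators $s_1,s_2,s_3$ change only $v$, and the generators $t_1,t_2,t_3$ change only $g_B$. The subwords $t_1^m$, $t_2^m$ and $t_3^m$ are read while $v$ equals
\[
(i,j,k),\qquad(i-\ell,j,k+\ell),\qquad(i,j-\ell,k+\ell),
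\]
respectively. By \eqref{eq:conj}, they move $\pi$ along straight segments, with displacements
\[
m(a_i-b_j),\qquad m(b_j-c_{k+\ell}),\qquad m(c_{k+\ell}-a_i).
\]
So the image of the path is a triangle; call its successive vertices $x,y,z$. Since $\omega$ is alternating, a stationary step contributes nothing, and the steps along the segment from $x$ to $y$ contribute $\omega(x,y)$ in total. The same holds for the other sides. By \eqref{eq:square},
\begin{align*}
\Omega_g(H(\ell,m))&=\omega(x,y)+\omega(y,z)+\omega(z,x)\\
&=\omega(y-x,z-y)=m^2(i+j+k+\ell)^2.
\end{align*}
As $i+j+k=0$, this equals $\ell^2m^2$.
\end{proof}

\begin{proposition}\label{prop:lower}
For every $N\ge1$, we have $\Area_\cH(H(N,N))\ge N^4$.
\end{proposition}

\begin{proof}
Suppose that $H(N,N)=\prod_{\mu=1}^Mu_\mu R_\mu^{\varepsilon_\mu}u_\mu^{-1}$ with $R_\mu\in\cH$ and $\varepsilon_\mu=\pm1$. Each path labelled $u_\mu$ is traversed once in each direction, so its contributions to the signed area cancel. Applying Lemma~\ref{lem:signed} to both sides gives
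\[
N^4=\Omega_1(H(N,N))=\sum_{\mu=1}^M\varepsilon_\mu\,\Omega_{u_\mu}(R_\mu)\le M.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:quartic}]
By Proposition~\ref{prop:upper}, the relations $\cH$ give a finite presentation of $K$ with $\delta_K(N)=O(N^4)$. The word $H(N,N)$ has length $6N$, so Proposition~\ref{prop:lower} gives $\delta_K(6N)\ge N^4$.
\end{proof}

\begin{remark}
Signed area is a $1$-cochain on the Cayley complex of $K$, and its coboundary has absolute value at most $1$ on every $2$-cell. So every real $2$-chain bounded by the loop $H(N,N)$ has $\ell^1$-norm at least $N^4$, and the lower bound holds for homological fillings too.
\end{remark}

\end{document}
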